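# The diagonal and the ellipticity of Stein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lárusson's theorem that a Stein manifold with the basic Oka property with interpolation is elliptic. We embed a neighbourhood of the diagonal as a closed submanifold of a trivial vector bundle and observe that every holomorphic extension of the second projection is a dominating spray. The argument needs no local spray, no approximation, and no interpolation of jets. The geometric characterization of the same Oka property for good manifolds follows.

**Introduction.** The central analytic result of Lárusson's paper [L] is its Theorem 2: a Stein manifold with the basic Oka property with interpolation is elliptic. The hypothesis controls only the values of a map on a submanifold, whereas the conclusion concerns derivatives. Earlier proofs construct a spray near the zero section and then work to preserve its derivative while making it global. We avoid both steps. If

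$$s(x,\gamma(x,y))=y\quad\text{for $y$ near $x$},\qquad \gamma(x,x)=0,$$

with $s$ and $\gamma$ holomorphic, then $s$ is a dominating spray by the chain rule. We choose $\gamma$ first, so that $(x,y)\mapsto(x,\gamma(x,y))$ is a closed embedding. The identity then merely prescribes the values of $s$ on a submanifold. After carrying this out, we deduce the extension to good manifolds [L, Theorems 4 and 5].

**Definitions and tools.** Manifolds are second countable and may be disconnected. A complex manifold $X$ has the *basic Oka property with interpolation* (BOPI) if, for every Stein manifold $M$ and closed complex submanifold $T\subset M$, every continuous map $M\to X$ whose restriction to $T$ is holomorphic is homotopic, relative to $T$, to a holomorphic map.

A *spray* on $X$ is a holomorphic map $s:E\to X$, defined on a holomorphic vector bundle over $X$, with $s(0_x)=x$ for all $x$. It is *dominating* if each $s|E_x$ is a submersion at $0_x$. If $X$ has a dominating spray, it is *elliptic*.

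The proof uses three classical facts.

(a) A connected Stein manifold has a proper holomorphic embedding into some $\mathbb C^n$ [H, Theorem 5.3.9].

(b) A closed complex submanifold of a Stein manifold has a basis of Stein open neighbourhoods [S]. The case we need is also verified directly in the remarks below.

(c) A closed smooth submanifold of Euclidean space is a continuous retract of an open neighbourhood. This follows from the smooth tubular neighbourhood theorem [Le, Chapter 6].

**Earlier proofs.** Gromov showed that a Stein manifold is elliptic if it has the basic Oka property with *jet* interpolation ([G, 3.2.A]; see [FP, Proposition 1.2]). One builds a dominating spray near the zero section, using a holomorphic tubular neighbourhood or flows of holomorphic vector fields, and makes it global without changing its jet.

To manage with BOPI, Lárusson embeds the domain of this local spray in a mapping cylinder and extends the spray there. He returns to the original bundle along finitely many sections, obtained from Runge approximation for coherent sheaves and Narasimhan's admissible systems. This gives subellipticity, and a lemma from [F1] gives ellipticity.

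The shortest earlier proof known to us is Forstnerič's [F2, Proposition 1.2 and the last remark of §5]. It keeps the local spray and the mapping cylinder, and finds one section with the required jet by Cartan's theorems.

We borrow from [L] the device of turning a Stein open set into a closed submanifold by means of a proper embedding. We apply it to a neighbourhood of the diagonal, where the map to be extended is just a projection. The identity displayed above also has precedents. It appears in Banecki's strong dominating sprays in real algebraic geometry [B], and Kusakabe uses local right inverses of given dominating sprays in [K, §2].

**Extending the second projection.** Let $X$ be a Stein manifold with BOPI. Its components inherit BOPI and sprays can be defined componentwise, so we take $X$ to be connected. By (a), we regard $X$ as a closed submanifold of $\mathbb C^n$. By (c), there is a continuous retraction $\rho:U\to X$ from an open neighbourhood $U$ of $X$. The function

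$$\epsilon(x)=\min\{1,\tfrac12\operatorname{dist}(x,\mathbb C^n\setminus U)\},\qquad x\in X,$$

is continuous and positive, and $U$ contains the closed ball of radius $\epsilon(x)$ about $x$.

By (b), the diagonal has a connected Stein neighbourhood $W\subset X\times X$ on which $|y-x|<\epsilon(x)$. By (a), there is a proper holomorphic embedding $\phi:W\to\mathbb C^r$. Let $M$ be the Stein manifold $X\times\mathbb C^n\times\mathbb C^r$, and define

$$j:W\to M,\qquad j(x,y)=\big(x,\ y-x,\ \phi(x,y)-\phi(x,x)\big).$$

Following $j$ by the holomorphic map $(x,v,z)\mapsto z+\phi(x,x)$ gives $\phi$. Hence $j$ is also a proper holomorphic embedding, and $T=j(W)$ is a closed complex submanifold of $M$.

Define a continuous map $h:M\to X$ by

$$h(x,v,z)=\rho\left(x+\frac{v}{\max\{1,\ |v|/\epsilon(x)\}}\right).$$

The argument of $\rho$ is within distance $\epsilon(x)$ of $x$, so it lies in $U$. For $(x,y)\in W$ we have $h(j(x,y))=\rho(y)=y$, so $h|T$ is holomorphic.

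By BOPI, there is a holomorphic map $s:M\to X$ equal to $h$ on $T$, that is,

$$s\big(x,\ y-x,\ \phi(x,y)-\phi(x,x)\big)=y\qquad\text{for all }(x,y)\in W.\tag{1}$$

Putting $y=x$ in (1) gives $s(x,0,0)=x$, so $s$ is a spray on the trivial bundle $M\to X$. Now fix $x$ and differentiate (1) with respect to $y$ at $y=x$. This shows that the derivative of $s(x,\cdot,\cdot)$ at the origin has the right inverse

$$T_xX\to\mathbb C^n\times\mathbb C^r,\qquad \xi\mapsto\big(\xi,\ d\phi_{(x,x)}(0,\xi)\big).$$

Thus $s$ is dominating, and the proof of Lárusson's theorem is complete.

**Theorem 1.** *Every Stein manifold that has the basic Oka property with interpolation is elliptic.*

**Remarks.** The construction of $M$, $T$ and $h$ applies to any connected Stein manifold. BOPI was used once, to extend $h|T$, and *every* holomorphic extension of $h|T$ to $M$ is a dominating spray.

The neighbourhood $W$ can be written down without invoking (b). Since $X$ is closed in $\mathbb C^n$, the function $\epsilon$ is bounded away from zero on bounded subsets of $X$. So there is a smooth convex increasing function $\chi$ with $e^{-\chi(|x|^2)}\le\epsilon(x)^2$ on $X$. The smooth function

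$$p(x,y)=|y-x|^2e^{\chi(|x|^2)}$$

on $X\times X$ is plurisubharmonic, because its logarithm is. The open set $\{p<1\}$ has the strictly plurisubharmonic exhaustion $|x|^2+|y|^2+(1-p)^{-1}$, so it is Stein by Grauert's theorem [H, Theorem 5.2.10]. Take $W$ to be its component containing the diagonal.

**Good manifolds.** The converse of Theorem 1 and the passage beyond Stein manifolds rest, here as in [L], on the Oka principle of Gromov and Forstnerič. It played no part above.

A surjective holomorphic submersion $\pi:A\to X$ is *subelliptic* if each point of $X$ has a neighbourhood $V$ such that $\pi^{-1}(V)$ carries finitely many sprays that preserve the fibres of $\pi$ and whose fibre derivatives along the zero sections together span $\ker d\pi$. This property is preserved by pullbacks. We use the Oka principle in the following form ([G], [F1], [F3, Theorem 6.2.2]).

*Let $Z\to M$ be a subelliptic submersion onto a Stein manifold and let $T\subset M$ be a closed complex submanifold. Every continuous section whose restriction to $T$ is holomorphic can be deformed, through sections and relative to $T$, to a holomorphic section.*

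In particular, elliptic manifolds have BOPI. With Theorem 1, this shows that BOPI and ellipticity are equivalent for Stein manifolds.

Following [L], fix a class of *good maps*. These are subelliptic submersions that are Serre fibrations and weak homotopy equivalences, and the class must contain the affine bundles and be closed under pullbacks. A manifold is *good* if it is the target of a good map from a Stein manifold.

Let $\pi:A\to X$ be a good map, $M$ a Stein manifold, and $T\subset M$ a closed complex submanifold, possibly empty. We have the following lifting property.

(L) *If $g:M\to X$ is continuous, every continuous lifting $k:T\to A$ of $g|T$ extends to a continuous lifting of $g$. If $g$ and $k$ are holomorphic, the extension can be chosen holomorphic.*

The first assertion holds because $(M,T)$ is a CW pair and $\pi$ is an acyclic Serre fibration. The second follows by applying the Oka principle to $g^*A\to M$.

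The next result is [L, Theorem 4]. The lifting argument is essentially Lárusson's, with our construction supplying the spray.

**Theorem 2.** *For a good manifold $X$, BOPI is equivalent to the existence of a good map onto $X$ from an elliptic Stein manifold.*

*Proof.* Suppose that $X$ has BOPI, and let $\pi:A\to X$ be a good map with $A$ Stein. For a component $A_0$ of $A$, construct $M$, $T$ and $h:M\to A_0$ as above. By BOPI, there is a holomorphic map $g:M\to X$ equal to $\pi\circ h$ on $T$. By (L), $h|T$ extends to a holomorphic lifting $s:M\to A$ of $g$. Since $M$ is connected, $s$ takes values in $A_0$. It satisfies (1), so it is a dominating spray on $A_0$. Hence $A$ is elliptic.

Conversely, let $\pi:A\to X$ be a good map with $A$ elliptic. Let $f:M\to X$ be a continuous map from a Stein manifold whose restriction to a closed complex submanifold $T$ is holomorphic. By (L) for the pair $(T,\varnothing)$, the map $f|T$ has a holomorphic lifting. By (L) for $(M,T)$, this extends to a continuous lifting of $f$. Since $A$ has BOPI, the lifting can be deformed to a holomorphic map relative to $T$. Composing the deformation with $\pi$ gives the required deformation of $f$. ∎

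Every quasi-projective manifold carries an affine bundle whose total space is an affine variety, and hence Stein [J]. Taking the good maps to be the affine bundles, we recover [L, Theorem 5].

**Theorem 3.** *For a quasi-projective manifold, BOPI is equivalent to being the base of an affine bundle with elliptic Stein total space.*
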